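\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\sto}{\Rightarrow}
\newcommand{\sym}{\leftrightarrow}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}

\title{Comparability digraphs: Beyond the semicomplete case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gao, Huang and Xu proved that a semicomplete digraph is a comparability digraph
exactly when its knotting graph is bipartite, and gave an $\cO(n^3)$ time algorithm
for this case. They asked for the complexity of recognizing comparability digraphs
in general. We extend their characterization to a class that contains all locally
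semicomplete digraphs, all weakly quasi-transitive digraphs and all triangle-free
digraphs. On this class we recognize comparability digraphs and find comparability
orderings in $\cO(n^{\omega+\varepsilon})$ time, where $\omega<2.38$ is the exponent
of matrix multiplication. We answer their question by proving that the general
problem is NP-complete, even if every vertex has at most one non-neighbour, and even
for acyclic digraphs of maximum degree four. Together these results give a dichotomy
for all classes defined by one forbidden induced subdigraph, or by one forbidden
induced subgraph of the underlying graph.
\end{abstract}

\section{Introduction}

Chordal graphs, interval graphs and comparability graphs can all be defined by
vertex orderings that avoid certain patterns on three vertices. Hell, Mohar and
Rafiey \cite{hmr} proved that every graph class defined in this way is recognizable
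in polynomial time. Such definitions carry over readily to digraphs, and one may ask
how much of the theory carries over with them. This paper studies that question for
comparability graphs.

Following Gao, Huang and Xu \cite{ghx}, a linear ordering $\prec$ of the vertices of
a digraph is a {\em comparability ordering} if the arcs that go forward in $\prec$
form a transitive relation, and so do the arcs that go backward. A digraph with such
an ordering is a {\em comparability digraph}. When graphs are regarded as symmetric
digraphs, this is the usual notion of a comparability graph.

Gallai \cite{gallai} characterized comparability graphs as the graphs whose knotting
graphs are bipartite (see Section~\ref{ic} for definitions). The main theorem of
\cite{ghx} establishes the same characterization for {\em semicomplete} digraphs,
those in which every two vertices are adjacent. It comes with an $\cO(n^3)$ time
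algorithm that finds a comparability ordering of an $n$-vertex semicomplete digraph
if there is one. Examples in \cite{ghx} show that the characterization fails for
general digraphs, and the complexity of the general recognition problem is left open
there as Problem~5.1. We know of no later progress on it.

Semicomplete digraphs have several well-studied generalizations. A digraph is
{\em locally semicomplete} \cite{bj} if the in-neighbours of each vertex are
pairwise adjacent, and so are the out-neighbours. The {\em weakly quasi-transitive}
digraphs of Huang and Ye \cite{hy} are, by their structure theorem, the digraphs
built by substitution from symmetric digraphs, semicomplete digraphs and transitive
oriented graphs. They include all quasi-transitive and all extended semicomplete
digraphs. Call a digraph {\em basic} if it is locally semicomplete, symmetric,
transitive or {\em triangle-free} (no three vertices are pairwise adjacent). Let
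$\cS$ be the class of digraphs built from basic digraphs by substitution. This class
contains all the digraphs mentioned in this paragraph.

We strengthen the main theorem of \cite{ghx} in two ways. The characterization holds
throughout $\cS$ (see Theorem~\ref{main}), and throughout $\cS$ the running time can
be lowered to $\cO(n^{\omega+\varepsilon})$ (see Theorem~\ref{time}). Here
$\varepsilon>0$ is any constant and $\omega$ is the exponent of matrix
multiplication. We have $\omega<2.38$ \cite{cw}, and $\omega\le 9/4$ has been
announced \cite{oai}. A smaller exponent, even for semicomplete digraphs, would give
a smaller exponent for detecting triangles in graphs (see
Proposition~\ref{triangle}). The theorems of Gallai and of Gao, Huang and Xu are
used in our proofs.

We also solve the open problem: recognizing comparability digraphs is NP-complete
(see Theorem~\ref{npc}). This is so already for digraphs whose non-adjacent pairs
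form a matching, and the characterization can fail when just one pair of vertices is
non-adjacent (see Proposition~\ref{six}). Moreover, $\cS$ is large enough to account
for all the good cases in the following sense. A class defined by forbidding one
induced subdigraph, or one induced subgraph of the underlying graph, either lies in
$\cS$, or else violates the characterization and has an NP-complete recognition
problem (see Theorem~\ref{dichotomy}).

The closest hardness results known to us concern different problems. M\"unch, Rutter
and Stumpf \cite{mrs} proved that it is NP-complete to decide whether several
overlapping graphs have transitive orientations that agree with one another. Two of
our reductions start, as theirs does, from Opatrny's ordering problem
\cite{opatrny}. Gutowski, Jilg, Lauerbach and Rams \cite{gjlr} proved that it is
NP-complete to partition the arcs of an acyclic digraph into two partial orders. In
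their problem the two parts need not be the forward and the backward arcs of any
ordering.

Section~\ref{ic} recalls implication classes and knotting graphs and shows how to
compute them quickly. In Section~\ref{prime} we find comparability orderings of
basic digraphs that cannot be decomposed by substitution. These are assembled in
Section~\ref{recog} into the algorithm and the characterization for $\cS$.
Section~\ref{hard} contains the hardness results and the dichotomy, and
Section~\ref{conclusion} lists some questions that remain.

\section{Implication classes and consistent orientations}
\label{ic}

Digraphs are finite and have no loops or parallel arcs. Let $D=(V,A)$ be a digraph
with underlying graph $U(D)$. We write $N(x)$ and $N[x]$ for the open and closed
neighbourhoods of $x$ in $U(D)$. We write $x\to y$ if $xy\in A$. If also $y\to x$,
then the arc is {\em symmetric} and we write $x\sym y$; otherwise we write
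$x\sto y$.

An {\em open path} is a triple $(x,y,z)$ of distinct vertices with $x\to y\to z$ and
$xz\notin A$. Its {\em middle} is $y$, its {\em ends} are $x$ and $z$, and its
{\em edges} are the edges $xy$ and $yz$ of $U(D)$. A digraph is {\em transitive} if
it has no open path. A vertex ordering is a comparability ordering if and only if no
open path has its middle between its ends.

If the ends of an open path are adjacent, then its vertices induce one of the
following:
\begin{itemize}
\item a triangle of {\em type 1}, that is, one with exactly one non-symmetric arc.
      It contains one open path, whose edges are the two symmetric pairs;
\item a triangle of {\em type 2}, that is, $a\sto b\sto c$ with $a\sym c$. Its open
      paths are $(b,c,a)$ and $(c,a,b)$, so its {\em centre} $b$ lies between $a$
      and $c$ in every comparability ordering;
\item a triangle of {\em type 3}, that is, $a\sto b\sto c\sto a$.
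\end{itemize}

Let $Z_D$ be the set of ordered pairs of adjacent vertices. The {\em implication
classes} of $D$ are the classes of the smallest equivalence relation on $Z_D$ that
relates $(x,y)$ to $(z,y)$, and $(y,x)$ to $(y,z)$, for every open path $(x,y,z)$. A
class is {\em trivial} if it has only one pair. Reversing the pairs of a class $I$
gives a class $I^{-1}$. A {\em circuit} is a set of pairs
$(x_1,x_2),(x_2,x_3),\dots,(x_k,x_1)$.

For a vertex $y$, let $H_y$ be the graph on $N(y)$ in which two vertices are
adjacent if they are the ends of an open path with middle $y$. The {\em knotting
graph} $\tilde K_D$ has a vertex $(y,Q)$ for each $y\in V$ and each component $Q$ of
$H_y$. For each edge $xy$ of $U(D)$ it has an edge joining $(x,P)$ to $(y,Q)$, where
$y\in P$ and $x\in Q$. A {\em closed knotting walk} of $D$ is the projection to $V$
of a closed walk of $\tilde K_D$. These notions are those of \cite{ghx}, expressed
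through open paths.

\begin{thm}[\cite{gallai,golumbic,ghx}]\label{known}
Consider the following statements about a digraph $D$:
\begin{enumerate}
\item $D$ has a comparability ordering;
\item $\tilde K_D$ is bipartite;
\item every closed knotting walk of $D$ has even length;
\item no implication class $I$ of $D$ satisfies $I=I^{-1}$;
\item no implication class of $D$ contains a circuit.
\end{enumerate}
For every $D$, statement 1 implies 5, statement 5 implies 4, and statements 2, 3, 4
are equivalent. If $D$ is symmetric or semicomplete, then all five are equivalent.
\qed
\end{thm}

Call an orientation of $U(D)$ {\em consistent} if the two edges of each open path
both point towards its middle or both point away from it. Viewed as a subset of
$Z_D$, an orientation is consistent precisely when it is a union of implication
classes. We record four immediate consequences of the definitions.
\begin{itemize}
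\item $D$ has a consistent orientation if and only if statement 4 holds. It has an
      acyclic consistent orientation if and only if statement 1 holds.
\item A consistent orientation restricts to a consistent orientation of each induced
      subdigraph.
\item If $H_y$ is connected, then $y$ is a source or a sink of every consistent
      orientation.
\item A digraph with a consistent orientation has no triangle of type 3, since each
      vertex of the triangle would be a source or a sink within it.
\end{itemize}

\begin{prop}\label{six}
There is a digraph $F$ on six vertices, with exactly one non-adjacent pair, that has
a consistent orientation but no comparability ordering.
\end{prop}
\pf Let $F$ have vertices $1,\dots,6$, the arcs $i\to j$ for all $i<j$ except
$1\to6$, and the arcs $3\to1$, $5\to2$, $6\to4$. It has no triangle of type 1 or 3.
Its triangles of type 2 are $123$, $235$, $245$ and $456$, each written with its
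centre second. Its other open paths are $(1,i,6)$ for $2\le i\le5$.

Orient each edge towards its larger end, and then reverse the edges $14$, $15$, $26$
and $36$. No reversed edge lies in a triangle of type 2. The edges $1i$ and $i6$
both point towards $i$ for $i=2,3$, and both point away from $i$ for $i=4,5$. So the
orientation is consistent.

If $F$ had a comparability ordering, then up to reversal we would have $1\prec2$.
The four triangles would give in turn $2\prec3$, $3\prec5$, $4\prec5$ and $5\prec6$.
Thus $2$ would lie between the ends of the open path $(1,2,6)$.
\qed

\medskip

We now compute the graphs $H_y$ up to their components. For a graph, this amounts to
finding the components that remain in the complement when each closed neighbourhood
is deleted. That problem was recently solved in matrix multiplication time by
Nogler, Totschnig and Vassilevska Williams \cite{ntv}. The next proposition is the
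digraph version, and we claim no novelty for its method. It combines Bor\r{u}vka's
scheme of merging components with the following theorem of Alon and Naor \cite{an}.
Given $n\times n$ Boolean matrices $P$ and $R$, one can find deterministically in
$\cO(n^{\omega+\varepsilon})$ time, for every nonzero entry $(y,x)$ of $PR$, a
{\em witness}, that is, an index $z$ with $P[y,z]=R[z,x]=1$.

\begin{prop}\label{fast}
The knotting graph and the implication classes of a digraph on $n$ vertices can be
computed in $\cO(n^{\omega+\varepsilon})$ time.
\end{prop}
\pf For each $y$ we maintain a partition of $N(y)$ into sets that are connected in
$H_y$, starting from singletons. Number the parts from $0$, and let $\lambda(y,x)$
be the number of the part containing $x$.

A round proceeds as follows. Let $R[z,x]=1$ if $x\ne z$ and $xz\notin A$. For each
bit position $i$ and each $b\in\{0,1\}$, let $P_{i,b}[y,z]=1$ if $y\to z$ and bit
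$i$ of $\lambda(y,z)$ is $b$. All other entries are $0$. Compute witnesses for all
the products $P_{i,b}R$. If $x\to y$ and bit $i$ of $\lambda(y,x)$ is $1-b$, then a
witness $z$ for the entry $(y,x)$ gives an open path $(x,y,z)$ with
$\lambda(y,x)\neq\lambda(y,z)$. Conversely, if such an open path exists for given
$x$ and $y$, then some choice of $i$ and $b$ finds one. The same computation with
all arcs reversed deals with the open paths $(z,y,x)$. So for every $y$, and every
part that is not a component of $H_y$, we find an edge of $H_y$ leaving that part.
Merge parts along these edges.

A round at least halves the number of parts in each component that has more than
one. Hence $\cO(\log n)$ rounds, with $\cO(\log^2n)$ products in all, find the
components of every $H_y$. The logarithmic factors are absorbed because
$\varepsilon$ is arbitrary. This gives $\tilde K_D$. To obtain the implication
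classes, choose a vertex $z$ in each component of each $H_y$, and link $(x,y)$ to
$(z,y)$ and $(y,x)$ to $(y,z)$ for all $x$ in that component. The classes are the
components of the resulting graph on $Z_D$, which has $\cO(n^2)$ edges.
\qed

\section{Comparability orderings of prime digraphs}
\label{prime}

A vertex $p$ {\em distinguishes} two other vertices if exactly one of them is an
out-neighbour of $p$, or exactly one is an in-neighbour of $p$. A {\em module} is a
set $M\subseteq V$ such that no vertex outside $M$ distinguishes two vertices of
$M$. A digraph is {\em prime} if every module other than $V$ has at most one vertex.
To {\em substitute} $D''$ for a vertex $v$ of $D'$, replace $v$ by a copy of $D''$
and give every vertex of the copy the in-neighbours and out-neighbours of $v$.

Induced subdigraphs of basic digraphs are basic. It follows by induction that $\cS$
is closed under taking induced subdigraphs. If $D'$ and $D''$ both have at least two
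vertices, then the result of the substitution is not prime. So every prime member of
$\cS$ is basic.

\begin{lem}\label{subst}
Let $D$ be obtained by substituting $D''$ for a vertex $v$ of $D'$. Replacing $v$,
in a comparability ordering of $D'$, by a comparability ordering of $D''$ gives a
comparability ordering of $D$.
\end{lem}
\pf Let $M=V(D'')$ and let $(x,y,z)$ be an open path of $D$. If it has at most one
vertex in $M$, or all three, then it corresponds to an open path of $D'$ or of
$D''$, and so $y$ is not between $x$ and $z$. If $y$ and exactly one end were in
$M$, then $x\to z$ because $M$ is a module, a contradiction. In the remaining case
$x,z\in M$ and $y\notin M$. Then $y$ is not between $x$ and $z$, because $M$ is an
interval of the ordering.
\qed

\medskip

Triangle-free digraphs are easy to order, whether or not they are prime.

\begin{lem}\label{tf}
Let $D$ be a triangle-free digraph with a consistent orientation, and let $W$ be the
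set of middles of open paths. Then $W$ induces a bipartite subgraph of $U(D)$. For
any bipartition $(W_1,W_2)$ of this subgraph, every ordering that begins with $W_1$
and ends with $W_2$ is a comparability ordering of $D$.
\end{lem}
\pf Let $(x,y,z)$ be an open path. No two vertices of $N(y)$ are adjacent in $D$. So
in $H_y$ every in-neighbour of $y$ other than $z$ is adjacent to $z$, and every
out-neighbour of $y$ other than $x$ is adjacent to $x$. Thus $H_y$ is connected.
Each vertex of $W$ is therefore a source or a sink of the consistent orientation,
which proves the first statement. In the ordering described, each vertex of $W$
precedes all its neighbours or follows all of them.
\qed

\medskip

The {\em colour class} of an implication class $I$ is the set of edges $xy$ of
$U(D)$ with $(x,y)\in I$. It determines $I$ up to reversal, and it is {\em trivial}
if $I$ is. Two edges lie in the same colour class if and only if they are linked by
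a sequence of edges in which consecutive members are the two edges of an open path.
Let $V(C)$ be the set of vertices incident with the edges of a colour class $C$.

Gallai \cite{gallai} proved for graphs that $V(C)$ is a module and that it
determines $C$. The next lemma follows his plan. It is close in spirit to the
Triangle Lemma of \cite{ghx}, but we prove it directly.

\begin{lem}\label{one}
A prime semicomplete comparability digraph has at most one nontrivial colour class.
\end{lem}
\pf There is no triangle of type 3. The two symmetric edges of a triangle of type 1
lie in one colour class, and so do the three edges of a triangle of type 2. A
non-symmetric edge in a nontrivial colour class is an edge of an open path, and
hence lies in a triangle of type 2.

Let $C$ be a nontrivial colour class. We first show that $V(C)=V$. Suppose that
$p\notin V(C)$. If $p$ distinguished the ends of a symmetric edge $xy\in C$, then
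$pxy$ would be a triangle of type 1 or 2, and $px$ or $py$ would be in $C$. So it
does not. Next let $a\sto b\sto c$ be a triangle of type 2 with its edges in $C$. We
know that $p$ does not distinguish $a$ and $c$. Suppose that it distinguishes them
from $b$.
\begin{itemize}
\item If $p\sym a$ and $p\sym c$, then $p\sto b\sto c$ or $a\sto b\sto p$ is a
      triangle of type 2.
\item If $p\sto a$ and $p\sto c$, then $b\to p$. As $pab$ is not of type 3, it is of
      type 2.
\item If $a\sto p$ and $c\sto p$, then $p\to b$. As $bcp$ is not of type 3, it is of
      type 2.
\end{itemize}
Each case gives $p\in V(C)$, a contradiction. So $p$ distinguishes the ends of no
edge of $C$. The edges of $C$ form a connected graph, and hence $V(C)$ is a module.
Since the digraph is prime, $V(C)=V$.

Let $s$ be the first vertex of a comparability ordering. Every nontrivial colour
class has an edge at $s$. If this edge is non-symmetric, then it lies in a triangle
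of type 2 whose centre is not $s$. So every nontrivial colour class has a symmetric
edge at $s$.

Suppose now that $C$ and $C'$ are distinct nontrivial colour classes, with symmetric
edges $sq\in C$ and $sr\in C'$. Then $q\sym r$, as otherwise $sqr$ is of type 1 and
$C=C'$. By symmetry we may assume that $qr\notin C$. Let
\[W=\{v:\ r\sym v \mbox{ and } rv\notin C\}.\]
Then $s,q\in W$ and $r\notin W$. We show that $V(C)\subseteq W$, which contradicts
$V(C)=V$. By induction along a sequence of edges starting from $sq$, it is enough to
prove the following: if $xy$ and $xp$ are the edges of an open path, $xy\in C$ and
$x,y\in W$, then $p\in W$.

Here $xp\in C$, so $p\ne r$. The edge $yp$ is non-symmetric, because $y$ and $p$ are
the ends of the open path. If $r\sym p$, then $ryp$ is of type 1, so $rp$ is in the
colour class of $ry$ and $p\in W$. Suppose that $rp$ is non-symmetric. If $x\sym p$,
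then $rxp$ is of type 1 and $rx\in C$, a contradiction. Otherwise $xpy$ is of type 2
with centre $p$, and $px,py\in C$. One of $x,y$ is then an in-neighbour of $p$ and
the other is an out-neighbour. So one of them forms a triangle of type 2 with $p$
and $r$. This gives $rx\in C$ or $ry\in C$, again a contradiction.
\qed

\begin{cor}\label{semi}
Let $D$ be a prime semicomplete digraph with a consistent orientation, and let $I$
be a nontrivial implication class. There is an ordering $\prec$ with $x\prec y$ for
all $(x,y)\in I$, and every such ordering is a comparability ordering of $D$.
\end{cor}
\pf By Theorem~\ref{known}, $D$ is a comparability digraph and $I$ contains no
circuit. So $\prec$ exists. If $(x,y,z)$ is an open path, then by Lemma~\ref{one}
the pairs $(x,y)$ and $(z,y)$ are both in $I$ or both in $I^{-1}$. Hence $y$ is not
between $x$ and $z$.
\qed

\medskip

The remaining prime locally semicomplete digraphs can be ordered by looking at their
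underlying graphs alone. The idea of examining vertices with equal closed
neighbourhoods comes from Huang's work on local tournaments \cite{huang}.

\begin{lem}\label{lsd}
Let $D$ be a prime locally semicomplete digraph that has a consistent orientation
and is not semicomplete. Let $K=\{v:\ N[v]=V\}$. Then $|K|\le2$ and $U(D)-K$ is a
comparability graph. Adding the vertices of $K$ to any comparability ordering of
$U(D)-K$, at most one at each end, gives a comparability ordering of $D$.
\end{lem}
\pf We may assume that $|V|\ge3$, so $U(D)$ is connected because $D$ is prime. There
is no triangle of type 3. Since $D$ is locally semicomplete,
\[\mbox{every induced path $abc$ of $U(D)$ has $a\sto b\sto c$ or
        $c\sto b\sto a$.} \tag{$*$}\]
In particular, $x\sym y$ implies $N[x]=N[y]$.

\medskip
{\bf Claim 1:} Distinct vertices with the same closed neighbourhood lie in $K$.

{\bf Proof of Claim 1.} Suppose that $x\notin K$ and that $L=\{v:\ N[v]=N[x]\}$ has
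at least two vertices. As $L$ is not a module, some $w\notin L$ distinguishes two of
them. The vertex $w$ is adjacent to all of $L$, by non-symmetric arcs. So we may
assume that $x\sto w\sto x'$ with $x'\in L$. A neighbour $v$ of $w$ outside $N[x]$
would satisfy both $w\sto v$ and $v\sto w$, by $(*)$ applied to $xwv$ and $x'wv$.
Hence $N[w]\subseteq N[x]$. Since $w\notin L$, there is a vertex
$y\in N[x]\setminus N[w]$. Applying $(*)$ to $yxw$ and $yx'w$ gives
$x'\sto y\sto x$, and the same argument shows that $N[y]\subseteq N[x]$.

As $U(D)$ is connected and $N[x]\neq V$, there is an edge $uv$ with $u\in N[x]$ and
$v\notin N[x]$. None of $x,x',w,y$ is adjacent to $v$, so $u$ is different from all
four. If $v\sto u$, then $(*)$ gives $u\sto x$ and $u\sto x'$. Thus $u,y$ are
in-neighbours of $x$, and $u,w$ are in-neighbours of $x'$. Otherwise $(*)$ gives
$u\sto v$, $x\sto u$ and $x'\sto u$. Thus $u,w$ are out-neighbours of $x$, and $u,y$
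are out-neighbours of $x'$. In both cases $u$ is adjacent to $w$ and to $y$. By
$(*)$ applied to $vuw$ and $vuy$, the vertices $w$ and $y$ are both out-neighbours
or both in-neighbours of $u$. This is impossible, as they are not adjacent.

\medskip
{\bf Claim 2:} $|K|\le2$.

{\bf Proof of Claim 2.} Fix non-adjacent vertices $w$ and $y$. By $(*)$, $K$ is the
union of
\[K_1=\{k\in K:\ w\sto k\sto y\}\quad\mbox{and}\quad
  K_2=\{k\in K:\ y\sto k\sto w\}.\]
We show that $K_1$ is a module. A non-symmetric arc between $K_1$ and $K_2$ would
form a triangle of type 3 with $w$ or with $y$. So no vertex of $K_2$ distinguishes
two vertices of $K_1$. Suppose that $r\notin K$ distinguishes $k,k'\in K_1$, and let
$r'$ be a non-neighbour of $r$. By $(*)$ we may assume that $k\sto r\sto k'$ and
$k'\sto r'\sto k$. In particular $w\notin\{r,r'\}$. The vertices $w$ and $r$ are
in-neighbours of $k'$, so they are adjacent. As $wkr$ is not of type 3, we have
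$w\to r$. Exchanging $k$ and $k'$ gives $w\to r'$. So $w$ has two non-adjacent
out-neighbours, a contradiction. Hence $K_1$ is a module, and by symmetry so is
$K_2$. Since $D$ is prime, each has at most one vertex. This proves Claim 2.

\medskip
By $(*)$, the consistent orientation of $D$ is also consistent for $U(D)$ regarded
as a symmetric digraph. So $U(D)$, and hence $U(D)-K$, is a comparability graph by
Theorem~\ref{known}. Take an ordering as in the statement, and suppose that an open
path $(a,b,c)$ has $b$ between $a$ and $c$. Then $b\notin K$. By Claim 1 no arc at
$b$ is symmetric, so $a\sto b\sto c$. As there is no triangle of type 3, $a$ and $c$
are non-adjacent. Thus $abc$ is an induced path of $U(D)-K$ with $b$ between $a$ and
$c$, contrary to the choice of the ordering.
\qed

\section{Recognition of comparability digraphs in $\cS$}
\label{recog}

We use two known algorithms. The first finds a comparability ordering of a
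comparability graph in linear time \cite{ms}. The second computes the modular
decomposition of a digraph $D$ in linear time \cite{mm}. This decomposition builds
$D$ by repeated substitution from digraphs that we call its {\em factors}. Each
factor is isomorphic to an induced subdigraph of $D$, and is prime, or has no arcs,
or has all possible arcs, or is a transitive tournament. In particular, a factor
that is not transitive is prime. The factors have fewer than $2n$ vertices in total.

\begin{algorithm}[ht]
\caption{}\label{alg}
\begin{algorithmic}[1]
\Require A digraph $D\in\cS$.
\Ensure A comparability ordering of $D$, or a report that none exists.
\If{some implication class $I$ of $D$ has $I=I^{-1}$}
  \State \Return ``no comparability ordering exists''
\EndIf
\For{each factor $Q$ of $D$}
  \If{$Q$ is transitive} order $Q$ arbitrarily
  \ElsIf{$Q$ is symmetric} order $Q$ as a comparability graph
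  \ElsIf{$Q$ is triangle-free} order $Q$ by Lemma~\ref{tf}
  \ElsIf{$Q$ is semicomplete} order $Q$ by Corollary~\ref{semi}
  \Else{} order $Q$ by Lemma~\ref{lsd}
  \EndIf
\EndFor
\State \Return the ordering of $D$ assembled from these by Lemma~\ref{subst}
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{correct}
If $D\in\cS$ and $I\ne I^{-1}$ for every implication class $I$ of $D$, then
Algorithm~\ref{alg} returns a comparability ordering of $D$.
\end{thm}
\pf Each factor $Q$ is isomorphic to an induced subdigraph of $D$. So it lies in
$\cS$ and has a consistent orientation. If $Q$ is transitive, then every ordering of
it is a comparability ordering. Otherwise $Q$ has a nontrivial implication class,
and it is prime and hence basic. If $Q$ is symmetric, then it is a comparability
graph by Theorem~\ref{known}. The other cases are covered by Lemma~\ref{tf},
Corollary~\ref{semi} and Lemma~\ref{lsd}. So every factor receives a comparability
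ordering, and Lemma~\ref{subst} completes the proof.
\qed

\medskip

Theorem~\ref{correct} supplies, for $\cS$, the one implication that
Theorem~\ref{known} lacks.

\begin{thm}\label{main}
Let $D\in\cS$; for instance, let $D$ be locally semicomplete, weakly
quasi-transitive or triangle-free. Then the following are equivalent:
\begin{enumerate}
\item $D$ has a comparability ordering;
\item $\tilde K_D$ is bipartite;
\item every closed knotting walk of $D$ has even length;
\item no implication class $I$ of $D$ satisfies $I=I^{-1}$;
\item no implication class of $D$ contains a circuit. \qed
\end{enumerate}
\end{thm}

We turn to the running time. The input need not be known in advance to lie in $\cS$.

\begin{thm}\label{time}
For every $\varepsilon>0$, membership in $\cS$ can be tested, and
Algorithm~\ref{alg} can be carried out, in deterministic
$\cO(n^{\omega+\varepsilon})$ time.
\end{thm}
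\pf The first test of the algorithm is covered by Proposition~\ref{fast}, and the
factors are found in $\cO(n^2)$ time. We have $D\in\cS$ if and only if all factors
are basic. Let $Q$ be a factor with $q$ vertices, and let $B$ and $B'$ be the
adjacency matrices of $Q$ and $U(Q)$. We use Boolean products and compare entries
off the diagonal. Then $Q$ is transitive exactly when $B^2\le B$, and locally
semicomplete exactly when $BB^{T}\le B'$ and $B^{T}B\le B'$. It is triangle-free
exactly when $(B')^2$ and $B'$ have no nonzero entry in common. Whether it is
symmetric or semicomplete is seen directly.

Proposition~\ref{fast} gives the implication classes of $Q$. It also gives the
middles of the open paths, since these are the vertices $y$ for which $H_y$ has a
component with more than one vertex. Ordering $Q$ then takes $\cO(q^2)$ time, using
a bipartition, a topological sort or the algorithm of \cite{ms}. So $Q$ costs
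$\cO(q^{\omega+\varepsilon})$ time, and the numbers $q$ sum to less than $2n$.
\qed

\medskip

Already for semicomplete digraphs, recognition is at least as hard as triangle
detection.

\begin{prop}\label{triangle}
From a graph $G$ on $n$ vertices one can construct in $\cO(n^2)$ time a semicomplete
digraph on $3n+2$ vertices that is a comparability digraph if and only if $G$ has no
triangle.
\end{prop}
\pf Take copies $V_i=\{v_i:\ v\in V(G)\}$ for $i=1,2,3$, and two more vertices $a$
and $b$. List the vertices in the order $V_1,a,V_2,b,V_3$, and include all forward
arcs. The backward arcs are $b\to a$, the arcs $v_2\to u_1$ and $v_3\to u_2$
whenever $uv\in E(G)$, and the arcs $w_3\to u_1$ whenever $uw\notin E(G)$, including
$u=w$.

Two consecutive backward arcs have the form $w_3\to v_2\to u_1$ with
$uv,vw\in E(G)$. If $G$ has no triangle, then $w_3\to u_1$, so the list is a
comparability ordering. If $uvw$ is a triangle of $G$, then $u_1av_2$, $av_2b$ and
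$v_2bw_3$ are triangles of type 2 with centres $a$, $v_2$ and $b$. A comparability
ordering would contain $u_1,a,v_2,b,w_3$ in this order or its reverse. This is
impossible, because $(w_3,v_2,u_1)$ is an open path.
\qed

\section{NP-completeness and a dichotomy}
\label{hard}

We prove hardness on each of the following classes.
\begin{itemize}
\item $\cC_1$ consists of the digraphs in which every vertex has at most one
      non-neighbour.
\item $\cC_2$ consists of the digraphs that have a set $M$ of vertices, any two of
      them joined by symmetric arcs, such that every non-symmetric arc goes from $M$
      to $V\setminus M$.
\item $\cC_3$ consists of the acyclic digraphs whose underlying graphs have maximum
      degree at most four and no cycle of length four, induced or not.
\end{itemize}

\begin{thm}\label{npc}
Recognizing comparability digraphs is NP-complete on each of $\cC_1$, $\cC_2$ and
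$\cC_3$. Each of these classes contains a digraph that has a bipartite knotting
graph but no comparability ordering.
\end{thm}

The proof rests on three constructions. Each starts from a finite set $X$ and a list
$T=(T_1,\dots,T_m)$ of ordered triples of distinct elements of $X$. We may assume
that every element occurs in some triple. Call a linear ordering of $X$ {\em good}
if $y$ is not between $x$ and $z$ for any triple $(x,y,z)$ of $T$.

The first two constructions copy the relative order of two vertices to another part
of the digraph. If $(u,v,u')$ and $(v,u',v')$ are open paths, then every
comparability ordering satisfies
\begin{equation}\label{copy}
u\prec v\iff u'\prec v\iff u'\prec v'.
\end{equation}

The digraph $D_1$ has two vertices $v^j$ and $v_j$ for each $j$ and each element $v$
of $T_j$. Let $M$ be the set of all vertices $v^j$, and let $B_j$ be the set of the
three vertices with subscript $j$. The arcs are as follows:
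\begin{itemize}
\item $u^i\sym v^j$ if $u\neq v$, and $v^i\sto v^j$ if $i<j$;
\item $x_j\sym y_j\sym z_j$ and $z_j\sto x_j$, where $T_j=(x,y,z)$;
\item $u_i\sto v_j$ if $i<j$;
\item $u^i\sto v_j$, unless $u=v$ and $i=j$.
\end{itemize}
The only non-adjacent pairs are the pairs $\{v^j,v_j\}$, so $D_1\in\cC_1$.

\begin{lem}\label{d1}
$D_1$ is a comparability digraph if and only if $X$ has a good ordering.
\end{lem}
\pf An open path with non-adjacent ends runs between some $v^j$ and $v_j$. An open
path with adjacent ends lies on a directed triangle. All arcs between the sets
$M,B_1,\dots,B_m$ go from an earlier set to a later one, so such a path lies within
one of these sets. The open paths within $M$ are the triples $(v^j,u^k,v^i)$ with
$i<j$ and $u\ne v$. The only open path within $B_j$ is $(x_j,y_j,z_j)$, where
$T_j=(x,y,z)$.

Given a good ordering of $X$, replace each $v$ by
$v^{j_1},v_{j_1},v^{j_2},v_{j_2},\dots$, where $T_{j_1},T_{j_2},\dots$ are the
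triples containing $v$. None of the open paths just listed has its middle between
its ends.

Conversely, let $\prec$ be a comparability ordering of $D_1$. For $u\ne v$, no
vertex $u^k$ lies between two vertices $v^i$ and $v^j$. So there is a linear
ordering $<$ of $X$ such that, for $u\neq v$, we have $u<v$ if and only if
$u^i\prec v^j$, whatever $i$ and $j$ are. Let $T_j=(x,y,z)$ and $u\in\{x,z\}$. Then
$(u^j,y^j,u_j)$ and $(y^j,u_j,y_j)$ are open paths. By (\ref{copy}), $u<y$ if and
only if $u_j\prec y_j$. As $y_j$ is not between $x_j$ and $z_j$, the element $y$ is
not between $x$ and $z$. So $<$ is good.
\qed

\medskip

The digraph $D_2$ has vertex set $X\cup B_1\cup\dots\cup B_m$. Its arcs are
$u\sym v$ for distinct $u,v\in X$, the arcs $u\sto v_j$ for $u\in X$ and
$v_j\in B_j$ with $u\neq v$, and $x_j\sym y_j\sym z_j$ for $T_j=(x,y,z)$. Taking
$M=X$ shows that $D_2\in\cC_2$. Define $\pi(v)=\pi(v_j)=v$.

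\begin{lem}\label{d2}
$D_2$ is a comparability digraph if and only if $X$ has a good ordering. If $T$ is
the list of open paths of a digraph on $X$ that has a consistent orientation, then
$D_2$ has a consistent orientation.
\end{lem}
\pf Adjacent vertices have different images under $\pi$. An open path that starts at
$v\in X$ ends at some $v_j$, so its ends have the same image. The other open paths
are $(x_j,y_j,z_j)$ and $(z_j,y_j,x_j)$ for $T_j=(x,y,z)$.

Take any tournament on $X$ in which, for each triple $(x,y,z)$ of $T$, the edges
$xy$ and $yz$ both point towards $y$ or both point away from $y$. Orient each edge
of $U(D_2)$ like its image under $\pi$. By the previous paragraph, this orientation
is consistent. That proves the second statement, since the given consistent
orientation extends to such a tournament. A good ordering gives an acyclic
tournament of this kind, and hence an acyclic consistent orientation of $D_2$.

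Conversely, let $\prec$ be a comparability ordering of $D_2$. For $T_j=(x,y,z)$ and
$u\in\{x,z\}$, the triples $(u,y,u_j)$ and $(y,u_j,y_j)$ are open paths. By
(\ref{copy}), $u\prec y$ if and only if $u_j\prec y_j$. So the restriction of
$\prec$ to $X$ is good.
\qed

\medskip

The digraph $D_3$ has a directed path $v_0\to v_1\to\dots\to v_{2m+1}$ for each
$v\in X$. For each triple $T_j$ it has twelve further vertices $p_i,q_i,w_i,t_i$,
with $i=1,2,3$ taken modulo $3$ (we omit $j$ from the notation). If $v$ is the $i$th
element of $T_j$, then we add the arcs
\[v_{2j-1}\to p_i,\qquad v_{2j}\to q_i,\qquad p_i\to w_i,\,t_{i+1},\qquad
  q_i\to w_i,\,t_i,\qquad w_i\to t_i,\,t_{i+1}\]
(see Figure~\ref{gadget}). These eight arcs, and the arcs of the path of $v$, are
said to {\em belong} to $v$. We call the cycle $t_1w_1t_2w_2t_3w_3$ of $U(D_3)$ the
{\em hexagon} of $T_j$.

\begin{figure}[ht]
\centering
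\begin{tikzpicture}[>=latex,dot/.style={circle,fill=black,inner sep=1.8pt}]
\node[dot,label=above:$v_{2j-1}$] (a) at (-1,2.4) {};
\node[dot,label=above:$v_{2j}$] (b) at (1,2.4) {};
\node[dot,label=left:$p_i$] (p) at (-1,1.2) {};
\node[dot,label=right:$q_i$] (q) at (1,1.2) {};
\node[dot,label=below:$t_{i+1}$] (s) at (-2,0) {};
\node[dot,label=below:$w_i$] (w) at (0,0) {};
\node[dot,label=below:$t_i$] (t) at (2,0) {};
\draw[->] (-2.5,2.4) -- (a);
\draw[->] (b) -- (2.5,2.4);
\foreach \x/\y in {a/b,a/p,b/q,p/w,p/s,q/w,q/t,w/s,w/t} \draw[->] (\x) -- (\y);
\end{tikzpicture}
\caption{The part of $D_3$ for the $i$th element $v$ of $T_j$.}
\label{gadget}
\end{figure}

\begin{lem}\label{d3}
The digraph $D_3$ is in $\cC_3$ and has a consistent orientation. It is a
comparability digraph if and only if $X$ can be coloured red and blue so that no
triple of $T$ is monochromatic.
\end{lem}
\pf By inspection, $D_3$ is acyclic and has maximum degree four. The twelve vertices
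of a triple induce a hexagon with a triangle on each edge, which has no $4$-cycle.
The edges between the paths and the other vertices form a matching. A $4$-cycle
through one of these edges would use exactly two of them, together with an edge
joining two of the vertices $p_i,q_i$. There is no such edge. So $D_3\in\cC_3$.

Each of the vertices $v_1,\dots,v_{2m},p_i,q_i$ has exactly one in-neighbour, and
that in-neighbour has no arc to any of its out-neighbours. So $H_y$ is connected for
each such vertex $y$. The open paths whose middles are not of this kind are
$(p_i,w_i,t_i)$ and $(q_i,w_i,t_{i+1})$.

Consider a consistent orientation in which $v_0v_1$ points towards $v_1$. Then $v_k$
is a source for even $k$ and a sink for odd $k$. Whenever $v$ is the $i$th element
of a triple, it follows that $p_i$ is a source and $q_i$ is a sink. The two open
paths at $w_i$ then force the path $t_iw_it_{i+1}$ to be directed from $t_i$ to
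$t_{i+1}$. Call $v$ red in this case. If $v_0v_1$ points towards $v_0$, then all
edges belonging to $v$ take the opposite directions, and we call $v$ blue.

Conversely, every arc belongs to exactly one element of $X$. So every red and blue
colouring of $X$ defines an orientation by these rules, and the description of the
open paths shows that it is consistent. A directed cycle of this orientation avoids
sources and sinks, and so it must be a hexagon. The hexagon of $T_j$ is directed if
and only if $T_j$ is monochromatic. Hence $D_3$ has an acyclic consistent
orientation if and only if some colouring leaves no triple monochromatic.
\qed

\medskip

\noindent{\bf Proof of Theorem~\ref{npc}:}
An ordering can be checked in polynomial time, so the problem is in NP. Opatrny
\cite{opatrny} proved that it is NP-complete to decide, for given triples $(a,b,c)$,
whether some linear ordering puts $b$ between $a$ and $c$ in each of them. Replacing
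each $(a,b,c)$ by $(b,a,c)$ and $(a,c,b)$ shows that it is NP-complete to decide
whether a good ordering exists. Lov\'asz \cite{lovasz} proved that it is NP-complete
to decide whether a family of triples has a $2$-colouring with no monochromatic
triple. The three constructions take polynomial time, so Lemmas~\ref{d1}, \ref{d2}
and \ref{d3} give the first statement.

By Theorem~\ref{known}, the knotting graph is bipartite exactly when there is a
consistent orientation. For the second statement we may therefore take the digraph
$F$ of Proposition~\ref{six} in $\cC_1$, the digraph $D_2$ built from the open paths
of $F$ in $\cC_2$, and the digraph $D_3$ built from the lines of the Fano plane in
$\cC_3$.
\qed

\begin{thm}\label{dichotomy}
Let $H$ be a digraph and $G$ a graph, each with at least one vertex. Let $\cC$ be
one of the following:
\begin{enumerate}
\item[(a)] the class of digraphs with no induced subdigraph isomorphic to $H$;
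\item[(b)] the class of digraphs whose underlying graphs have no induced subgraph
           isomorphic to $G$.
\end{enumerate}
Suppose in case (a) that $H$ has at most two vertices and at most one arc, and in
case (b) that $G$ is an induced subgraph of the three-vertex path or of the
triangle. Then $\cC\subseteq\cS$, so Theorems~\ref{main} and \ref{time} apply to
$\cC$. For every other $H$ or $G$, the equivalence in Theorem~\ref{main} fails on
$\cC$, and recognizing comparability digraphs in $\cC$ is NP-complete.
\end{thm}
\pf For the listed $H$, the members of $\cC$ are semicomplete or symmetric. For the
listed $G$, they are triangle-free or are disjoint unions of semicomplete digraphs.
All of these are basic.

Reversing all arcs changes neither the comparability orderings nor the knotting
graph. So by Theorem~\ref{npc} it suffices to show that in the other cases $\cC$
contains $\cC_1$, $\cC_2$, $\cC_3$ or the class of reverses of members of $\cC_2$.

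(a) If $H$ has a symmetric arc, then $\cC_3\subseteq\cC$. Otherwise $H$ has at least
three vertices. Let $H'$ be the subdigraph induced by three of them. If $H'$ has at
most one arc, then one of its vertices has two non-neighbours, so
$\cC_1\subseteq\cC$. If $H'$ contains arcs $a\sto b\sto c$, or consists of exactly
two arcs with a common head, then $\cC_2\subseteq\cC$. In the remaining case $H'$
consists of exactly two arcs with a common tail, and $\cC$ contains the reverses of
the members of $\cC_2$.

(b) If some vertex of $G$ has two non-neighbours, then $\cC_1\subseteq\cC$.
Otherwise the non-edges of $G$ form a matching. All such graphs on at most three
vertices are listed in the statement. So $G$ has at least four vertices, and any
four of them lie on a $4$-cycle. Hence $\cC_3\subseteq\cC$.
\qed

\section{Concluding remarks and open problems}
\label{conclusion}

We have extended the characterization by bipartite knotting graphs from semicomplete
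digraphs to the class $\cS$, with an $\cO(n^{\omega+\varepsilon})$ time algorithm,
and we have shown that the general recognition problem is NP-complete.

Gao, Huang and Xu also ask for the minimal forbidden subdigraphs of comparability
digraphs \cite[Problem~5.2]{ghx}. Theorem~\ref{npc} limits the form an answer can
take. If the set of these minimal digraphs were in NP, then exhibiting one as an
induced subdigraph would certify that a digraph has no comparability ordering, and
NP would equal coNP. This argument says nothing about the semicomplete version of
their problem, which we leave open.

Some natural classes with several forbidden subdigraphs are not covered by our
results.

\begin{prob}
Can comparability digraphs be recognized in polynomial time among digraphs with
chordal underlying graphs, or among digraphs in which the in-neighbours of each
vertex are pairwise adjacent?
\end{prob}

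One non-adjacent pair is enough to destroy the characterization, but our reductions
use many.

\begin{prob}
Is recognition fixed-parameter tractable in the number of non-adjacent pairs?
\end{prob}

Proposition~\ref{triangle} concerns recognition only. For graphs, an ordering that
is known to exist can be found in linear time \cite{ms}.

\begin{prob}
Can a comparability ordering of a semicomplete comparability digraph be found in
$\cO(n^2)$ time?
\end{prob}

\end{document}
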